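\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Rel}{\mathsf{R}}
\newcommand{\OA}{\mathsf{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\rk}{\mathrm{rk}_{\bR}}

\title[Outer automorphisms of orbit relations]{A short proof of Furman's theorem on outer automorphisms of orbit relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

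\begin{document}

\begin{abstract}
Let $\Rel$ be the orbit relation of a free, irreducible, aperiodic, probability measure preserving action of a higher rank lattice $\Gamma\subset G$. Furman proved that if the classes coming from the normalizer of $\Gamma$ have index $n\le\infty$ in $\Out\Rel$, then the action has a product of $n-1$ copies of $G/\Gamma$ as a quotient. We give a short proof of this theorem in full generality. Zimmer's cocycle superrigidity is still the starting point. Ratner's classification of invariant measures and joinings is replaced by one elementary shearing lemma, and Measure Equivalence is not used.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Consider an essentially free, ergodic, measure preserving action of a countable group $\Gamma$ on a standard probability space $(X,\mu)$, and its orbit relation $\Rel=\Rel_{X,\Gamma}$. Maps that agree almost everywhere are identified. The automorphisms of $(X,\mu)$ that carry orbits onto orbits form a group $\Aut\Rel$. Those that keep almost every point in its own orbit form a normal subgroup $\Inn\Rel$. We write $[T]$ for the class of $T\in\Aut\Rel$ in the \emph{outer automorphism group}
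\[
  \Out\Rel=\Aut\Rel/\Inn\Rel .
\]
Let $\Aut^*(X,\Gamma)\subset\Aut\Rel$ consist of the automorphisms $A$ of $(X,\mu)$ with $A(\gamma x)=\theta(\gamma)A(x)$ for some $\theta\in\Aut\Gamma$, and let $\OA^*(X,\Gamma)$ be its image in $\Out\Rel$. For higher rank lattices, Furman \cite{Fu-Out} showed that this subgroup can be proper only if the action has certain homogeneous quotients. Our purpose is to give a simpler proof of his result.

The following conventions are in force throughout.
\begin{itemize}
\item $G$ is a connected, center-free, semi-simple real Lie group without compact factors. For a lattice $\Lambda\subset G$, the $G$-invariant probability measure on $G/\Lambda$ is $m_{G/\Lambda}$.
\item A probability measure preserving $G$-action, or its invariant measure, is \emph{irreducible} if each simple factor of $G$ acts ergodically. An action of a lattice $\Gamma\subset G$ on $X$ is \emph{irreducible} if the induced $G$-action on $G\times_\Gamma X$ is.
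\item A $\Gamma$-action is \emph{aperiodic} if all finite index subgroups act ergodically.
\end{itemize}

\begin{thm}[Furman {\cite[Theorem 1.1]{Fu-Out}}]\label{T:main}
Let $\Gamma\subset G$ be an irreducible lattice, where $\rk G\ge2$, and let $(X,\mu,\Gamma)$ be an essentially free, irreducible, aperiodic, probability measure preserving action. Suppose that for no lattice $\Gamma'\subset G$ isomorphic to $\Gamma$ is the left translation action on $(G/\Gamma',m_{G/\Gamma'})$ a measurable quotient of $(X,\mu,\Gamma)$. Then
\[
  \Out\Rel=\OA^*(X,\Gamma)\cong\Aut^*(X,\Gamma)/\Gamma .
\]
\end{thm}

The equality is a consequence of a more precise statement.

\begin{thm}[Furman {\cite[Theorem 1.2]{Fu-Out}}]\label{T:mainN}
Let $\Gamma\subset G$ and $(X,\mu,\Gamma)$ be as in Theorem~\ref{T:main}, with no assumption on quotients. Let $J$ be the set of non-trivial right cosets of $\OA^*(X,\Gamma)$ in $\Out\Rel$. Then $J$ is at most countable, and there are $\tau_j\in\Aut G$ and a measurable map $\pi=(\pi_j)_{j\in J}:X\to(G/\Gamma)^J$ such that
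\[
  \pi_*\mu=\prod_{j\in J}m_{G/\Gamma},\qquad
  \pi_j(\gamma x)=\tau_j(\gamma)\,\pi_j(x).
\]
Thus this quotient has $n-1$ factors if the index of $\OA^*(X,\Gamma)$ is $n<\infty$, and infinitely many factors if the index is infinite.
\end{thm}

The countability of $J$ is not stated in \cite{Fu-Out}; it follows at once from the independence of the maps $\pi_j$.

Cocycle superrigidity produces the maps $\pi_j$ but says nothing about their distribution. In \cite{Fu-Out} the distribution is found in two stages. First, Ratner's theorem \cite{Ra-measure}, applied to a Measure Equivalence coupling, shows that each $\pi_j$ is Haar distributed. Then Ratner's classification of joinings and an analysis of the normal subgroups of $G^k$ show that the $\pi_j$ are independent. We obtain both conclusions together from the next statement, in which the rank of $G$ is arbitrary.

\begin{prop}\label{P:indep}
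Let $\Lambda_1,\dots,\Lambda_n$ be lattices in $G$. Let $\nu$ be a probability measure on $\prod_i G/\Lambda_i$ which is invariant and irreducible for the diagonal $G$-action. Assume that for all $i\ne j$ the projection of $\nu$ to $G/\Lambda_i\times G/\Lambda_j$ vanishes on every $G$-orbit. Then $\nu=\prod_i m_{G/\Lambda_i}$.
\end{prop}

This can be deduced from Ratner's theorem, but it has a much easier direct proof. It suffices to find \emph{one} non-trivial unipotent element of $G^n$ which preserves $\nu$ and has trivial first coordinate. Such an element is mixing on some coordinates and is the identity on the others, so it splits $\nu$ into a product, by induction on $n$. To find the element, we shear two nearby generic points with the same first coordinate.

\begin{rems}
(a) The one deep result we quote is Zimmer's cocycle superrigidity theorem, which \cite{Fu-Out} also quotes. Otherwise we use the Howe--Moore theorem and textbook facts. In particular, no separate appeal is made to Margulis superrigidity or to strong rigidity.

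(b) For semi-simple acting groups, Ratner's theorem has short proofs due to Einsiedler \cite{Ei} and to Einsiedler, Margulis and Venkatesh \cite[\S2]{EMV}. These are the closest precedents for Section~\ref{S:shear}, and they could be substituted into Furman's argument. One would then still have to show that the measure lives on a single orbit of its stabilizer, derive the classification of joinings, and examine the subgroups that can occur. The present proof needs none of these steps, because it stops at the first additional invariance.

(c) The shearing technique is Ratner's \cite{Ra-join}, extended by Witte \cite{Wi}. Combining it with the disjointness of ergodic maps from the identity is also classical; see \cite{Ra-join} and, for a recent instance, \cite{DKW}. The induction on the number of coordinates follows the pattern of Mozes' proof of mixing of all orders \cite{Mo}. For flows, a related passage from two coordinates to many is due to Ryzhikov and Thouvenot \cite{RT}.

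(d) Sections~\ref{S:gen} and~\ref{S:super} reprove what we need from Furman \cite{Fu-ME,Fu-Out} and Gefter \cite{Ge}. In particular, straightening maps, their composition rule and the maps $\pi_j$ are Furman's. Our contribution is the reduction of the theorem to Lemma~\ref{L:shear}.
\end{rems}

\subsection*{Organization of the paper}
Section~\ref{S:gen} collects the consequences of aperiodicity. Section~\ref{S:super} constructs straightening maps. Proposition~\ref{P:indep} is proved in Section~\ref{S:shear}, and the two theorems in Section~\ref{S:main}.

\section{Generalities}\label{S:gen}

Let $\fg$ be the Lie algebra of $G$. We identify $G$ with the identity component of $\tG=\Aut\fg=\Aut G$. Then $\tG/G$ is finite, and $\tau(g)=\tau g\tau^{-1}$ for $\tau\in\tG$ and $g\in G$. Automorphisms of $G$ preserve the Killing form, and hence the Haar measure $m_G$.

The span of the $\ad$-nilpotent elements of $\fg$ is $\Ad G$-invariant, so it is an ideal. It meets every simple factor non-trivially, since no factor is compact. We may therefore fix a basis
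\[
  N_1,\dots,N_d
\]
of $\fg$ consisting of nilpotent elements.

In this section and the next, $\Gamma\subset G$ and $(X,\mu,\Gamma)$ are as in Theorem~\ref{T:mainN}. We discard invariant null sets without comment.

\begin{lem}\label{L:atom}
Let $f$ be a measurable equivariant map from $X$ to a standard Borel $\Gamma$-space. If $f_*\mu$ has an atom $v$, then $f=v$ almost everywhere and $\Gamma$ fixes $v$.
\end{lem}

\begin{proof}
All points of $\Gamma v$ have the same positive mass, so the stabilizer of $v$ has finite index. It preserves $f^{-1}(v)$, which is therefore conull by aperiodicity. Thus $f_*\mu=\delta_v$, and this measure is $\Gamma$-invariant.
\end{proof}

\begin{lem}[cf.\ Gefter \cite{Ge}]\label{L:kernel}
$\OA^*(X,\Gamma)\cong\Aut^*(X,\Gamma)/\Gamma$.
\end{lem}

\begin{proof}
Clearly $\Gamma\subset\Aut^*(X,\Gamma)\cap\Inn\Rel$. Conversely, suppose that $A(\gamma x)=\theta(\gamma)A(x)$ and $A(x)=\xi(x)x$ with $\xi:X\to\Gamma$. Freeness gives $\xi(\gamma x)=\theta(\gamma)\xi(x)\gamma^{-1}$. So $\xi$ is an equivariant map to a countable $\Gamma$-space, and it is constant by Lemma~\ref{L:atom}.
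\end{proof}

For $(x',x)\in\Rel$ let $c(x',x)$ be the element of $\Gamma$ taking $x$ to $x'$. The \emph{rearrangement cocycle} of $T\in\Aut\Rel$ is $\alpha_T(\gamma,x)=c(T(\gamma x),Tx)$.

\begin{defn}
A measurable map $\psi:X\to\tG$ \emph{straightens} $T$ if
\begin{equation}\label{e:straight}
  c(Tx',Tx)=\psi(x')^{-1}\,c(x',x)\,\psi(x)\qquad\text{for }(x',x)\in\Rel .
\end{equation}
\end{defn}

Equivalently, $\psi(\gamma x)=\gamma\,\psi(x)\,\alpha_T(\gamma,x)^{-1}$. It follows that the map $x\mapsto\psi(x)\Gamma\in\tG/\Gamma$ is equivariant. Also, $\psi(x)G\in\tG/G$ is invariant, so it is constant by ergodicity.

\begin{lem}[cf.\ {\cite[\S\S4, 6]{Fu-Out}}]\label{L:coset}
Let $\psi_S$ and $\psi_T$ straighten $S,T\in\Aut\Rel$. If the distribution of $\psi_S(x)^{-1}\psi_T(x)$ has an atom, then $[TS^{-1}]\in\OA^*(X,\Gamma)$.
\end{lem}

\begin{proof}
Put $U=TS^{-1}$ and define $\psi$ by $\psi(Sx)=\psi_S(x)^{-1}\psi_T(x)$. Eliminating $c(x',x)$ between the equations \eqref{e:straight} for $S$ and $T$ gives
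\[
  c(Tx',Tx)=\psi(Sx')^{-1}\,c(Sx',Sx)\,\psi(Sx).
\]
So $\psi$ straightens $U$, and its distribution has an atom. By Lemma~\ref{L:atom}, $\psi(x)\Gamma$ is almost everywhere equal to a $\Gamma$-fixed point $a\Gamma\in\tG/\Gamma$. Hence $a^{-1}\Gamma a\subset\Gamma$. The two lattices have the same covolume, so $\theta(\gamma)=a^{-1}\gamma a$ is an automorphism of $\Gamma$.

Write $\psi(x)=a\xi(x)$ with $\xi(x)\in\Gamma$, and set $A(x)=\xi(x)U(x)$. Then
\[
  A(\gamma x)=\xi(\gamma x)\,\alpha_U(\gamma,x)\,U(x)
  =\theta(\gamma)\,\xi(x)\,U(x)=\theta(\gamma)A(x).
\]
By freeness, $A$ is injective on each orbit. Like $U$, it sends distinct orbits to distinct orbits, so it is injective. On each of the countably many sets $\{\xi=\gamma\}$ it agrees with the measure preserving map $\gamma U$. Therefore $A$ is an automorphism of $(X,\mu)$. It lies in $\Aut^*(X,\Gamma)$, and $[A]=[U]$.
\end{proof}

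\section{Superrigidity and Straightening Maps}\label{S:super}

Let $\bG$ be the connected adjoint algebraic $\bR$-group with $\bG(\bR)^0=G$. It is the direct product of its $\bR$-simple factors, $G$ is Zariski dense in it, and $\bG(\bR)\subset\tG$.

Let $\bH$ be an algebraic $\bR$-group and $\beta:G\times Y\to\bH(\bR)$ a measurable cocycle. The cocycles \emph{cohomologous} to $\beta$ are those of the form $\Theta(gy)^{-1}\beta(g,y)\Theta(y)$ with $\Theta:Y\to\bH(\bR)$ measurable. We call $\beta$ \emph{Zariski dense} if none of them takes its values in a proper algebraic $\bR$-subgroup of $\bH$.

\begin{thm}[Zimmer {\cite[Theorem 5.2.5]{Zi}}]\label{T:Zimmer}
Assume that $\rk G\ge2$, and let $Y$ be an irreducible probability measure preserving $G$-space. Let $\bH$ be a connected, adjoint, $\bR$-simple $\bR$-group with $\bH(\bR)$ non-compact. Then every Zariski dense cocycle $G\times Y\to\bH(\bR)$ is cohomologous to $(g,y)\mapsto\rho(g)$ for some $\bR$-homomorphism $\rho:\bG\to\bH$.
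\end{thm}

To check Zariski density we use a form of Borel's density theorem.

\begin{lem}[cf.\ Furstenberg \cite{Fst}]\label{L:Borel}
Let $V$ be a finite dimensional real representation of $G$. Every $\Gamma$-invariant probability measure $\eta$ on $\bP(V)$ is concentrated on the $G$-fixed points.
\end{lem}

\begin{proof}
Replacing $\eta$ by $\int_{G/\Gamma}g_*\eta\,dm_{G/\Gamma}$ does not change the mass of the fixed set, so we may assume that $\eta$ is $G$-invariant. Each $N_j$ acts nilpotently on $V$. Hence for every line $\ell$ the sequence $\exp(kN_j)\ell$ converges, as $k\to\infty$, to a line annihilated by $N_j$. By Poincar\'e recurrence, almost every $\ell$ equals this limit. So almost every line is annihilated by all the $N_j$, and is fixed by $G$.
\end{proof}

Fix a Borel set $F\subset G$ with $G=\bigsqcup_{\gamma\in\Gamma}F\gamma$, and normalize $m_G(F)=1$. The induced space $Y=G\times_\Gamma X$ consists of the classes $[g,x]=[g\gamma^{-1},\gamma x]$. Its measure is the image of $m_G|_F\times\mu$, and $G$ acts by $h[g,x]=[hg,x]$.

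\begin{prop}[cf.\ {\cite[Theorem 4.1]{Fu-ME}}]\label{P:straight}
Every $T\in\Aut\Rel$ has a straightening map.
\end{prop}

\begin{proof}
Put $b(g,x)=\alpha_T(\gamma,x)$ for $g\in F\gamma$. The cocycle identity gives
\begin{equation}\label{e:b}
  b(g\gamma^{-1},\gamma x)=b(g,x)\,\alpha_T(\gamma,x)^{-1}
  \qquad(g\in G,\ \gamma\in\Gamma).
\end{equation}
Hence $\beta(h,[g,x])=b(hg,x)\,b(g,x)^{-1}$ is a well defined cocycle $G\times Y\to\bG(\bR)$. We shall use twice the following consequence of Fubini's theorem: a measurable map on $G\times X$ which is almost everywhere invariant under each translation $(g,x)\mapsto(hg,x)$ is almost everywhere a function of $x$.

We first show that $\beta$ is Zariski dense. Suppose that
\[
  \Theta(hy)^{-1}\beta(h,y)\Theta(y)\in\bL(\bR)
\]
for an $\bR$-subgroup $\bL\subset\bG$. By Chevalley's theorem \cite[Theorem 5.1]{Bo}, $\bL$ is the stabilizer of a real line $\ell$ in a representation of $\bG$ defined over $\bR$. The line $b(g,x)^{-1}\Theta([g,x])\ell$ is invariant under left translation of $g$, so it is a function $f(x)$. By \eqref{e:b}, $f(x')=c(Tx',Tx)f(x)$ for $(x',x)\in\Rel$. In other words, $f\circ T^{-1}$ is equivariant, and so its distribution is $\Gamma$-invariant. By Lemma~\ref{L:Borel}, $G$ fixes a point of $\bG(\bR)\ell$. Thus a conjugate of $\bL$ contains $G$, and $\bL=\bG$.

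It follows that the projection of $\beta$ to each $\bR$-simple factor of $\bG$ is Zariski dense. Applying Theorem~\ref{T:Zimmer} to each projection, we get a map $\Theta:Y\to\bG(\bR)$ and an $\bR$-homomorphism $\rho:\bG\to\bG$ with
\[
  \Theta(hy)^{-1}\beta(h,y)\Theta(y)=\rho(h).
\]
Since $\beta$ is Zariski dense, $\rho$ is onto. Its differential is then an element $\tau\in\tG$, and $\rho(h)=\tau h\tau^{-1}$ for $h\in G$. The last displayed equation now says that
\[
  g^{-1}\,\tau^{-1}\,\Theta([g,x])^{-1}\,b(g,x)\in\tG
\]
is invariant under left translation of $g$. It is therefore a function $\psi(x)$, and \eqref{e:b} gives $\psi(\gamma x)=\gamma\,\psi(x)\,\alpha_T(\gamma,x)^{-1}$.
\end{proof}

\section{Shearing and Independence}\label{S:shear}

Here $G$ has any rank and $Z=\prod_{i=1}^n G/\Lambda_i$, where the $\Lambda_i$ are lattices. The group $G^n$ acts on $Z$, and we embed $G\subset G^n$ and $\fg\subset\fg^n$ diagonally. We write $\nu(f)$ for $\int f\,d\nu$.

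The Howe--Moore theorem \cite[Theorem 2.2.20]{Zi} states that an irreducible probability measure preserving $G$-action is mixing: the matrix coefficients of $L^2$-functions of mean zero vanish at infinity on $G$. If $N\in\fg$ is nilpotent and non-zero, then $\Ad(\exp tN)$ is a non-constant polynomial in $t$, so it tends to infinity. Hence $\exp N$ is a mixing transformation in every irreducible action.

\begin{lem}\label{L:shear}
Let $n\ge2$, and let $\nu$ be an irreducible $G$-invariant probability measure on $Z$ which vanishes on every $G$-orbit. Then $\nu$ is preserved by $\exp w$ for some non-zero nilpotent $w=(w_1,\dots,w_n)\in\fg^n$ with $w_1=0$.
\end{lem}

\begin{proof}
\emph{Step 1: uniformly generic points.} Each of the flows $\exp(tN_j)$ is ergodic for $\nu$. Apply the theorems of Birkhoff and Egorov to these $d$ flows and to a countable uniformly dense subset of $C_c(Z)$. This gives a Borel set $K$ with $\nu(K)>0$ on which, for each $j$ and each $f\in C_c(Z)$, the averages of $f$ over the time interval $[0,t]$ converge uniformly to $\nu(f)$. Subtracting the integral over $[0,(1-\delta)t]$, we obtain for each fixed $0<\delta<1$
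\begin{equation}\label{e:generic}
  \lim_{t\to\infty}\ \sup_{z\in K}\
  \Bigl|\frac1\delta\int_{1-\delta}^1 f\bigl(\exp(stN_j)z\bigr)\,ds-\nu(f)\Bigr|=0 .
\end{equation}

\emph{Step 2: nearby points in one fiber.} Let $Z'=\prod_{i\ge2}G/\Lambda_i$, and lift $\nu$ through the covering map
\[
  G\times Z'\to Z,\qquad (g,z')\mapsto(g\Lambda_1,gz').
\]
The lift is a Radon measure invariant under left translation of $g$, so it has the form $m_G\times\eta$. Each set $G\times\{z'\}$ maps onto a $G$-orbit, so $\eta$ has no atoms. By Fubini's theorem, the preimage of $K$ meets some $\{g\}\times Z'$ in a set of positive $\eta$-measure. Hence $K$ contains uncountably many points with the same first coordinate. One of them, $z$, is a limit of others. Thus we have
\[
  z\in K,\qquad z_k=\exp(v_k)z\in K,\qquad
  0\ne v_k\in\{0\}\times\fg^{n-1},\qquad v_k\to0 .
\]
Fix a norm on $\fg^n$. We may assume that $\|v_k\|<1$ for all $k$.

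\emph{Step 3: the element $w$.} Since $\fg$ has trivial center, no $v_k$ commutes with all of $N_1,\dots,N_d$. After passing to a subsequence, there is one $j$ with $[N_j,v_k]\ne0$ for all $k$. Put $u_t=\exp(tN_j)$. Then $\Ad(u_t)v_k$ is a non-constant polynomial in $t$ of degree less than $d$. Let $t_k$ be the first positive time at which its norm is $1$. Since $v_k\to0$, we have $t_k\to\infty$. The polynomials
\[
  q_k(s)=\Ad(u_{st_k})v_k,\qquad 0\le s\le1,
\]
have degree less than $d$ and are bounded by $1$. Along a further subsequence they converge uniformly to a polynomial $q$. Put $w=q(1)$. Then $\|w\|=1$ and $w_1=0$. The operator $\ad q_k(1)$ is conjugate to $\ad v_k$, so its eigenvalues tend to $0$. Hence $w$ is nilpotent.

\emph{Step 4: invariance.} Put $h=\exp w$ and take $f\in C_c(Z)$. Since $u_{st_k}z_k=\exp(q_k(s))\,u_{st_k}z$, we have
\[
  \bigl|f(u_{st_k}z_k)-(f\circ h)(u_{st_k}z)\bigr|
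  \le\|f\circ\exp q_k(s)-f\circ h\|_\infty .
\]
Average over $s\in[1-\delta,1]$ and let $k\to\infty$. On the left, apply \eqref{e:generic} to $f$ at $z_k$ and to $f\circ h$ at $z$. On the right, use that $g\mapsto f\circ g$ is continuous from $G^n$ to $(C_c(Z),\|\cdot\|_\infty)$. The result is
\[
  |\nu(f)-\nu(f\circ h)|
  \le\max_{1-\delta\le s\le1}\|f\circ\exp q(s)-f\circ h\|_\infty .
\]
The right side tends to $0$ with $\delta$. Hence $h_*\nu=\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:indep}]
We use induction on $n$. The case $n=1$ is the uniqueness of $m_{G/\Lambda_1}$. Let $n\ge2$. The hypotheses pass to projections, so for each non-empty proper subset $I\subset\{1,\dots,n\}$ the projection $\nu_I$ of $\nu$ to $Z_I=\prod_{i\in I}G/\Lambda_i$ is $\prod_{i\in I}m_{G/\Lambda_i}$.

The measure $\nu$ vanishes on $G$-orbits, because its projection to the first two coordinates does. Take $h=\exp w$ from Lemma~\ref{L:shear}, and let $I=\{i: w_i\ne0\}$. Both $I$ and its complement $I^c$ are non-empty. Each $G/\Lambda_i$ is an irreducible $G$-space, being a quotient of $(Z,\nu)$. So $h$ acts on $(Z_I,\nu_I)$ as a product of mixing transformations, and is ergodic there. On $Z_{I^c}$ it acts trivially. For $f\in C_c(Z_I)$ and $f'\in C_c(Z_{I^c})$, the $h$-invariance of $\nu$ and the mean ergodic theorem in $L^2(\nu_I)$ give
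\[
  \nu(f\otimes f')
  =\nu\Bigl(\Bigl(\frac1M\sum_{k=1}^M f\circ h^k\Bigr)\otimes f'\Bigr)
  \longrightarrow\nu_I(f)\,\nu_{I^c}(f')\qquad(M\to\infty).
\]
Therefore $\nu=\nu_I\times\nu_{I^c}=\prod_{i=1}^n m_{G/\Lambda_i}$.
\end{proof}

\section{Proofs of Theorems~\ref{T:mainN} and~\ref{T:main}}\label{S:main}

\subsection*{Proof of Theorem~\ref{T:mainN}}
For each $j\in J$ choose $T_j\in\Aut\Rel$ whose class lies in the coset $j$, and a map $\psi_j$ straightening $T_j$ (Proposition~\ref{P:straight}). Label the trivial coset by $0$, and put $T_0=\mathrm{Id}$ and $\psi_0\equiv e$. For distinct $i,j\in J\cup\{0\}$ we have $[T_jT_i^{-1}]\notin\OA^*(X,\Gamma)$. By Lemma~\ref{L:coset},
\begin{equation}\label{e:noatoms}
  \text{the distribution of }\psi_i(x)^{-1}\psi_j(x)\text{ has no atoms.}
\end{equation}

Each $\psi_j$ takes its values in a single coset $\tau_j^{-1}G$ of $\tG$, and we take $\tau_0=e$. The set $Z_j=\tau_j^{-1}G/\Gamma\subset\tG/\Gamma$ is a $G$-orbit isomorphic to $G/\tau_j^{-1}(\Gamma)$. Let $m_j$ be its invariant probability measure. Since $x\mapsto\psi_j(x)\Gamma$ is $\Gamma$-equivariant, the formula
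\[
  p_j([g,x])=g\,\psi_j(x)\,\Gamma
\]
defines a $G$-equivariant map $p_j:Y\to Z_j$.

Take finitely many elements of $J$, labeled $1,\dots,k$, and let $\nu$ be the joint distribution of $p_0,p_1,\dots,p_k$. It is $G$-invariant, and it is irreducible because $Y$ is. On each $G$-orbit of pairs $(a\Gamma,a'\Gamma)\in Z_i\times Z_j$, the double coset $\Gamma a^{-1}a'\Gamma$ is constant. For the pair $(p_i([g,x]),p_j([g,x]))$ this double coset is
\[
  \Gamma\,\psi_i(x)^{-1}\psi_j(x)\,\Gamma .
\]
Double cosets are countable. So by \eqref{e:noatoms}, for $i\ne j$ the pair $(p_i,p_j)$ lies in any given $G$-orbit with probability zero. Proposition~\ref{P:indep} now gives
\[
  \nu=m_0\times m_1\times\dots\times m_k .
\]

Let $\eta$ be the distribution of $(\psi_1(x)\Gamma,\dots,\psi_k(x)\Gamma)$ under $\mu$. Since $p_0([g,x])=g\Gamma$, the definition of $\nu$ reads
\[
  \nu=\int_F\delta_{g\Gamma}\times g_*\eta\ dm_G(g).
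\]
By uniqueness of disintegration, $g_*\eta=m_1\times\dots\times m_k$ for almost every $g\in F$. The right side is $G$-invariant, so $\eta=m_1\times\dots\times m_k$.

Left multiplication by $\tau_j$ carries $(Z_j,m_j)$ to $(G/\Gamma,m_{G/\Gamma})$. As the finite subset of $J$ was arbitrary, the maps
\[
  \pi_j:X\to G/\Gamma,\qquad \pi_j(x)=\tau_j\,\psi_j(x)\,\Gamma\qquad(j\in J)
\]
are independent, and each has distribution $m_{G/\Gamma}$. They satisfy
\[
  \pi_j(\gamma x)=\tau_j\,\gamma\,\psi_j(x)\,\Gamma=\tau_j(\gamma)\,\pi_j(x).
\]
Finally, let $f\in L^2(G/\Gamma)$ have mean zero and norm one. The functions $f\circ\pi_j$ are orthonormal in the separable space $L^2(X,\mu)$, so $J$ is at most countable. Thus $\pi=(\pi_j)_{j\in J}$ is the required quotient map. \qed

\subsection*{Proof of Theorem~\ref{T:main}}
Suppose that $J$ contains an element $j$. We have just seen that $x\mapsto\psi_j(x)\Gamma$ is then an equivariant quotient map onto $(Z_j,m_j)\cong(G/\Gamma',m_{G/\Gamma'})$, where $\Gamma'=\tau_j^{-1}(\Gamma)\cong\Gamma$. This contradicts the hypothesis. So $J$ is empty and $\Out\Rel=\OA^*(X,\Gamma)$. The isomorphism with $\Aut^*(X,\Gamma)/\Gamma$ is Lemma~\ref{L:kernel}. \qed

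\end{document}
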